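\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand\cE{{\mathcal{E}}}
\newcommand\cF{{\mathcal{F}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\cW{{\mathcal{W}}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\sI{\mathsf{I}}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp vanishing theorems on Riemannian foliations]{Sharp vanishing theorems for transverse Dirac operators on Riemannian foliations}
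\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectral gap of a transverse Dirac operator on a compact manifold with a Riemannian foliation, twisted by the $k$-th power of a line bundle with transversely non-degenerate curvature. On sections of leafwise frequency at most $rk$ the gap is $2km(r)+o(k)$, where $m(r)$ is given explicitly by the curvature and the integrability tensor of the horizontal distribution. The formula extends to $r=\infty$ if this tensor has constant rank, and it can fail otherwise. In particular, a vanishing theorem stated by Kordyukov is false for generic bundle-like metrics, and our results give its sharp replacement.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a compact almost Hermitian manifold carrying a Hermitian line bundle $\cL$ with a connection of positive curvature. Write $D_k$ for the ${\rm Spin}^c$ Dirac operator twisted by $\cL^k$, and $D_k^-$ for its restriction to odd forms. The Kodaira vanishing theorem has the following counterpart in this setting: for large $k$,
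\begin{equation}\label{e:claim}
\Ker D_k^-=0,\qquad \operatorname{spec}(D_k^2)\subset\{0\}\cup(2km-C,+\infty),
\end{equation}
where $m>0$ is the minimum over $X$ of the least eigenvalue of the curvature. The first assertion is due to Borthwick and Uribe \cite{BU}, and the second to Ma and Marinescu \cite{MM02}. Indefinite curvature is treated in \cite{Brav,MM06}.

Kordyukov \cite[Theorem 3]{K} stated \eqref{e:claim} for the transverse ${\rm Spin}^c$ Dirac operator of an arbitrary Riemannian foliation, acting on all sections. This statement needs a correction. Foliate $S^3$ by the fibers of the Hopf map to $\CC P^1$, and let $\cL$ be the pull-back of $\cO(1)$. Fourier expansion along the fibers identifies $D_k$, for every $k$, with the direct sum of the Dolbeault--Dirac operators of all the bundles $\cO(j)$, $j\in\ZZ$. So $\Ker D_k^-$ contains the infinite-dimensional space $\bigoplus_{j\leq-2}H^1(\CC P^1,\cO(j))$, and the spectrum does not depend on $k$.

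The difficulty comes from the integrability tensor $\cR$ of the horizontal distribution, which contributes a leafwise derivative to $D_k^2$. In \cite[Lemma 5]{K} this term is estimated with Clifford multiplication acting on an auxiliary factor, in degree zero, but the lemma is then used with Clifford multiplication acting on odd forms. This does not affect the Lichnerowicz formula of \cite{K}, or the cases where the term is absent, namely $\cR=0$ and basic sections.

The aim of this paper is to find the true size of the gap. A section oscillating along the leaves with frequency $k\xi$ sees the curvature $k(iR^\cL+\langle\xi,\cR\rangle)$. Let $m(r)$ be the least singular value of the forms $iR^\cL+\langle\xi,\cR\rangle$ with $|\xi|\leq r$. For every Riemannian foliation and every finite $r>0$, we prove that the gap on sections of leafwise frequency at most $rk$ is $2km(r)+o(k)$. On all sections it is at most $2km(\infty)+o(k)$, and it is at least $2km(\infty)-C$ if $\cR$ has constant rank. We deduce a necessary and sufficient condition for \eqref{e:claim} in codimension two and, for transversely almost K\"ahler metrics, in codimension four. In each even codimension $q\geq6$ we construct an example with $m(\infty)=m$ and no gap at all.

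The closest earlier results concern CR manifolds. The pencil spanned by the curvature and the Levi form appears in the Morse inequalities of Getzler \cite{Getzler} and Hsiao and Marinescu \cite{HM}. Hsiao, Li and Marinescu \cite{HLM} restrict to the Fourier modes of order at most $\delta k$ of a transversal CR circle action, with $\delta$ small, and obtain a spectral gap for the Kohn Laplacian there. Hsiao and Yang \cite{HY} use such a cut-off for $\RR^d$-actions. We take the idea of a frequency cut-off from these papers, but we assume no group action and no integrable complex structure, and we find the exact constant for each $r$. Our lower bound is an inequality of the type introduced by Melin \cite{Melin}, which was applied to Dirac operators in \cite{Brav}. Our last example is akin to Donnelly's examples of small eigenvalues for semipositive line bundles \cite{Don}. For the failure of hypoellipticity of horizontal Dirac operators see \cite{Has}, and for the quantization of Riemannian foliations by basic sections see \cite{LLSS}.

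Section~\ref{s:results} fixes the notation and states the vanishing theorems, together with the Melin type inequality on which they rest. The vanishing theorems are proved in Section~\ref{s:van} and the inequality in Section~\ref{s:Melin}. The example without a gap occupies Section~\ref{s:ex}.

\section{Preliminaries and main results}\label{s:results}
\subsection{Transverse Dirac operators}
Throughout, $M$ is a closed connected manifold, $\cF$ is a Riemannian foliation of dimension $p\geq1$ and codimension $q=2n\geq2$, and $g$ is a bundle-like metric. We identify the normal bundle $Q$ with $T\cF^\perp$ and give it the transverse Levi-Civita connection $\nabla$. The mean curvature vector of the leaves is $\tau$. The integrability tensor is $\cR(f,f')=-P_\cF[f,f']$ for $f,f'\in C^\infty(M,Q)$, where $P_\cF$ is the orthogonal projection onto $T\cF$.

Let $\cL$ be a Hermitian line bundle with a Hermitian connection. We assume that the real $2$-form $B=iR^\cL$ satisfies $i_XB=0$ for $X\in T\cF$ and is non-degenerate on $Q$. We orient $Q$ by $B^n$. There is a unique orthogonal complex structure $J$ on $Q$ such that $B(\cdot,J\cdot)$ is symmetric and positive definite.

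Let $\cE\neq0$ be a Hermitian bundle of Clifford modules over $Q$. Thus the operators $c(f)$, $f\in Q$, are skew-adjoint and $c(f)^2=-|f|^2$. We fix a Hermitian connection on $\cE$ such that $[\nabla_X,c(f)]=c(\nabla_Xf)$ for all $X\in TM$. For a local oriented orthonormal frame $f_1,\dots,f_q$ of $Q$, put $c_\alpha=c(f_\alpha)$. Denote by $\cE^\pm$ the $\pm1$ eigenbundles of $i^nc_1\cdots c_q$. The transverse Dirac operator on $\cE\otimes\cL^k$ is
\[
D_k=\sum_\alpha c_\alpha\Big(\nabla_{f_\alpha}-\frac12g(\tau,f_\alpha)\Big).
\]
It is odd and formally self-adjoint, and $D_k^-$ denotes its restriction to sections of $\cE^-\otimes\cL^k$. The operator of \cite[Theorem 3]{K} corresponds to $\cE=\Lambda^{0,*}\otimes\cW$, where $\Lambda^{0,*}$ is defined by $J$ and $\cW$ is an auxiliary bundle. In that case $\cE^-$ consists of the odd forms.

We use the Lichnerowicz formula \cite[Theorem 4]{K} in the form
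\begin{equation}\label{e:Lich}
D_k^2=\sum_\alpha\nabla_{f_\alpha}^*\nabla_{f_\alpha}-\frac12\sum_{\alpha,\beta}c_\alpha c_\beta\big(ikB(f_\alpha,f_\beta)+\nabla_{\cR(f_\alpha,f_\beta)}\big)+V,
\end{equation}
where $V$ is an endomorphism of $\cE$ independent of $k$. Its derivation in \cite[Section 3]{K} makes no use of the leafwise flatness of $\cE$ assumed there.

Let $\nabla^\cF$ be the restriction of the connection on $\cE\otimes\cL^k$ to $T\cF$, and put
\[
L=k^{-2}(\nabla^\cF)^*\nabla^\cF .
\]
This operator preserves the grading. On a closed manifold, all powers of a symmetric first order differential operator are essentially self-adjoint \cite{Ch}. Hence so are $D_k$ and $L$, and we keep the same letters for their closures. Kernels and spectra are taken in $L^2$. Constants $C$ never depend on $k$.

\subsection{The vanishing theorems}
For $\xi\in T_x^*\cF$ define a $2$-form on $Q_x$ by
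\[
B_\xi=B_x+\langle\xi,\cR_x\rangle .
\]
Let $\mu(F)=\min_{|v|=1}|i_vF|$ be the least singular value of a $2$-form $F$. Put
\[
m(r)=\inf\{\mu(B_\xi):\xi\in T^*\cF,\ |\xi|\leq r\},\qquad 0\leq r\leq\infty .
\]
The function $m(r)$ is non-increasing, and it is Lipschitz on $[0,\infty)$. Its value $m=m(0)>0$ is the constant in \eqref{e:claim}.

Let $\Pi_{k,r}$ be the spectral projection of $L$ for the interval $[0,r^2]$, with $\Pi_{k,\infty}=1$. Its range is the space of sections of leafwise frequency at most $rk$. Define
\[
\gamma_k(r)=\inf\big\{\|D_ku\|^2:\ u\in\Dom D_k^-\cap\Ran\Pi_{k,r},\ \|u\|=1\big\}.
\]
The restrictions of $D_k^2$ to $\cE^+\otimes\cL^k$ and $\cE^-\otimes\cL^k$ have the same non-zero spectrum. So, if $\gamma_k(\infty)>0$, then $\Ker D_k^-=0$ and $\operatorname{spec}(D_k^2)\subset\{0\}\cup[\gamma_k(\infty),\infty)$. The validity of \eqref{e:claim} for large $k$ is equivalent to an estimate
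\begin{equation}\label{e:V}
\gamma_k(\infty)\geq2km-C .
\end{equation}

Our first theorem has no hypothesis on $\cR$.

\begin{thm}\label{t:window}
For every $r\in(0,\infty)$,
\[
\lim_{k\to\infty}\frac{\gamma_k(r)}{k}=2m(r).
\]
For each $r'>r$ there is $C$ such that $\gamma_k(r)\geq2km(r')-C$ for all $k\geq 1$. Moreover, there is $C$ such that
\begin{equation}\label{e:low}
\|D_ku\|^2\geq(2km-C)\|u\|^2-C\|\nabla^\cF u\|\,\|u\|,\qquad u\in C^\infty(M,\cE^-\otimes\cL^k).
\end{equation}
\end{thm}

In particular, the Ma--Marinescu bound holds for basic sections and for sections of bounded leafwise frequency. A gap of order $k$ persists exactly for $r<r_*$, where $r_*=\sup\{r:m(r)>0\}\in(0,\infty]$.

\begin{cor}\label{c:ker}
If $r<r_*$, then $\|\Pi_{k,r}u\|\leq Ck^{-1/2}\|u\|$ for all $u\in\Ker D_k^-$. Hence $\Ker D_k^-\cap\Ran\Pi_{k,r}=0$ for large $k$.
\end{cor}

The threshold cannot be raised. For the Hopf fibration with fibers of length $2\pi$ we have $r_*=1$, and $\Ker D_k^-$ contains sections of frequency $k+2$.

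We now remove the restriction on the frequency. We say that $\cR$ has \emph{constant rank} if the forms $\langle\xi,\cR\rangle$, $\xi\in T^*\cF\setminus0$, all have the same rank. This holds, for instance, if $Q$ is integrable or is a contact distribution.

\begin{thm}\label{t:full}
{\rm(1)} If $m(\infty)<\nu\leq m$ or $\nu=m$, then $k^{-1}D_k^2$ has a point of its spectrum on $\cE^-\otimes\cL^k$ within $O(k^{-1/2})$ of $2\nu$. In particular, $\limsup_{k\to\infty}\gamma_k(\infty)/k\leq2m(\infty)$.

{\rm(2)} If $\cR$ has constant rank, then $\gamma_k(\infty)\geq2km(\infty)-C$, and therefore $\gamma_k(\infty)/k\to2m(\infty)$. If also $m(\infty)>0$, then for large $k$
\[
\Ker D_k^-=0,\qquad\operatorname{spec}(D_k^2)\subset\{0\}\cup[2km(\infty)-C,+\infty).
\]
\end{thm}

\begin{ex}
On the flat torus $\RR^4/\ZZ^4$ let $B=2\pi(dy_1\wedge dy_2+dy_3\wedge dy_4)$. Let $M$ be a circle bundle with curvature form $B+2\pi(dy_1\wedge dy_3-dy_2\wedge dy_4)$, foliated by its fibers. Then $\cR$ has constant rank and $m(\infty)=m/\sqrt2$. So the half-kernel vanishes for large $k$, but the gap is smaller than in \eqref{e:claim}.
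\end{ex}

Next we describe when \eqref{e:V} is true. We write $\cR^{1,1}=0$ if $\cR(v,Jv)=0$ for all $v\in Q$, that is, if $\cR$ is of type $(2,0)+(0,2)$.

\begin{thm}\label{t:class}
{\rm(1)} If \eqref{e:V} holds, then $\cR(v,Jv)=0$ for each unit vector $v\in Q$ with $B(v,Jv)=m$. Among the bundle-like metrics with a given transverse part, \eqref{e:V} fails on a $C^\infty$-open and dense set.

{\rm(2)} If $\cR^{1,1}=0$, then $m(\infty)=m$. If in addition $q\leq4$ or $\cR$ has constant rank, then \eqref{e:V} holds.

{\rm(3)} For $q=2$, \eqref{e:V} holds if and only if $\cR=0$.
\end{thm}

Thus, in the transversely almost K\"ahler case $B=m\,g(J\cdot,\cdot)$, the estimate \eqref{e:V} is equivalent to $\cR^{1,1}=0$ whenever $q\leq4$ or $\cR$ has constant rank. It is natural to expect that this equivalence, and the formula $\gamma_k(\infty)/k\to2m(\infty)$, hold in general. Both are false.

\begin{thm}\label{t:counter}
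For each even $q\geq6$ there is a circle bundle over a compact K\"ahler manifold of real dimension $q$, foliated by its fibers, with $B=g(J\cdot,\cdot)$, $\cE=\Lambda^{0,*}$ and $\cR^{1,1}=0$, such that $\gamma_k(\infty)=0$ for every $k\geq1$.
\end{thm}

We do not determine $\gamma_k(\infty)$ in general when the rank of $\cR$ varies and $m(\infty)>0$. In particular, we do not know whether $\gamma_k(\infty)/k\to2m(\infty)$ always holds for $q=4$.

\subsection{A Melin type inequality}
All our lower bounds come from the next theorem. A smooth function $a$ on $T^*\cF$ is a symbol of order $j$ if, in local coordinates, $|\partial_x^\sigma\partial_\xi^\nu a|\leq C_{\sigma\nu}(1+|\xi|)^{j-|\nu|}$. We identify a $2$-form $F$ on $Q_x$ with the skew-symmetric matrix $F_{\alpha\beta}=F(f_\alpha,f_\beta)$.

\begin{thm}\label{t:Melin}
Let $I(\xi)\in\Lambda^2Q_x^*$, $\xi\in T_x^*\cF$, be a real symbol of order zero whose matrix has operator norm at most $1$. Define a Hermitian endomorphism of $\cE_x^-$ by
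\[
a_I(\xi)=\frac12\sum_{\alpha,\beta}\big(I_{\alpha\beta}(\xi)-ic_\alpha c_\beta\big)(B_\xi)_{\alpha\beta},
\]
and let $\lambda\geq0$.
\begin{enumerate}
\item If $a_I(\xi)\geq\lambda$ for all $\xi$, then $\gamma_k(\infty)\geq\lambda k-C$.
\item If $a_I(\xi)\geq\lambda$ for $|\xi|\leq r_1$, and $r<r_1$, then $\gamma_k(r)\geq\lambda k-C$.
\item If $I$ depends only on $x$ and $a_I\geq\lambda$ on the zero section, then \eqref{e:low} holds with $\lambda$ in place of $2m$.
\end{enumerate}
\end{thm}

\section{Proof of the vanishing theorems}\label{s:van}
Here we deduce Theorems~\ref{t:window}, \ref{t:full}, \ref{t:class} and Corollary~\ref{c:ker} from Theorem~\ref{t:Melin}, which is proved in Section~\ref{s:Melin}.

\subsection{Local expressions}\label{s:local}
Each point has a foliated chart $U$, a box with coordinates $(s,y)\in\RR^p\times\RR^q$ and plaques $y={\rm const}$, on which $Q$ has an oriented orthonormal frame
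\[
f_\alpha=\sum_\beta e_{\alpha\beta}(y)\partial_{y_\beta}+\sum_jA_{\alpha j}(s,y)\partial_{s_j}.
\]
This frame is parallel along the leaves. The form $B$ is basic, so $B=d\theta$ for a real $1$-form $\theta$ in the variables $y$. We trivialize $\cL$ unitarily so that its connection is $d-i\theta$, and $\cE$ unitarily so that the $c_\alpha$ are constant. We also multiply sections by the square root of the volume density, which makes the $L^2$ norm Euclidean.

The operators $P_\alpha=-i(\nabla_{f_\alpha}+\frac12\operatorname{div}f_\alpha)$ are formally self-adjoint, and
\begin{equation}\label{e:P}
P_\alpha=-if_\alpha-k\theta(f_\alpha)+G_\alpha,\qquad D_k=i\sum_\alpha c_\alpha P_\alpha+G,
\end{equation}
with smooth matrix functions $G_\alpha,G$ independent of $k$. The function $\theta(f_\alpha)$ depends only on $y$. The operator $k^2L$ is a differential operator in $s$, independent of $k$, with principal symbol $|\xi|^2$. It commutes with the $c_\alpha$, because the $f_\alpha$ are parallel along the leaves.

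Let $F$ be a $2$-form on $Q_x$ with $F^n>0$. In a suitable oriented orthonormal basis,
\[
F=\sum_{j=1}^n\mu_jf^{2j-1}\wedge f^{2j},\qquad\mu_1\geq\dots\geq\mu_n=\mu(F)>0 .
\]
Put $I(F)=F(-F^2)^{-1/2}=\sum_jf^{2j-1}\wedge f^{2j}$. The operators $\omega_j=ic_{2j-1}c_{2j}$ are commuting self-adjoint involutions, and every choice of signs occurs as a joint eigenvalue. Their product is $-1$ on $\cE_x^-$. Hence
\begin{equation}\label{e:alg}
\frac12\sum_{\alpha,\beta}\big(I(F)_{\alpha\beta}-ic_\alpha c_\beta\big)F_{\alpha\beta}=\sum_j\mu_j(1-\omega_j)\geq2\mu(F)\quad\text{on }\cE_x^- .
\end{equation}
If $m(r)>0$, then $B_\xi^n>0$ for $|\xi|\leq r$ by continuity, so \eqref{e:alg} applies to these forms.

\subsection{Lower bounds}
Let $r<r'$. If $m(r')=0$, the inequality $\gamma_k(r)\geq2km(r')-C$ is trivial. Otherwise choose $r_1\in(r,r')$ and a smooth function $0\leq\psi\leq1$ which equals $1$ on $[0,r_1]$ and vanishes near $[r',\infty)$. For $I(\xi)=\psi(|\xi|)I(B_\xi)$, \eqref{e:alg} gives $a_I\geq2m(r')$ on $|\xi|\leq r_1$, and Theorem~\ref{t:Melin}(2) gives the inequality. Letting $r'\downarrow r$, we get $\liminf\gamma_k(r)/k\geq2m(r)$. The estimate \eqref{e:low} is Theorem~\ref{t:Melin}(3) with $I=I(B)$.

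The lower bound in Theorem~\ref{t:full}(2) is trivial if $m(\infty)=0$. Otherwise it follows from \eqref{e:alg}, Theorem~\ref{t:Melin}(1) and the next lemma.

\begin{lem}
If $\cR$ has constant rank and $m(\infty)>0$, then $I(B_\xi)$ is a symbol of order zero.
\end{lem}

\begin{proof}
Write $\xi=\eta/t$ with $|\eta|=1$ and $t>0$. Then $iI(B_\xi)=\sgn H$ for the Hermitian matrix $H=i(tB+\langle\eta,\cR\rangle)$. It suffices to show that $\sgn H$ is a smooth function of $(t,\eta)$ up to $t=0$.

At $t=0$ the non-zero eigenvalues of $H$ are bounded away from zero, by compactness and constancy of the rank. So, for small $|t|$, the spectral projection $\Pi$ for the eigenvalues of $H$ close to zero is smooth. The matrix $H\Pi$ vanishes at $t=0$, whence $H\Pi=tH'$ with $H'$ smooth. For $t>0$, the eigenvalues of $H'$ on $\Ran\Pi$ are eigenvalues of $iB_\xi$, so their moduli are at least $m(\infty)$. Thus $H(1-\Pi)+H'$ is smooth and invertible up to $t=0$. For $t>0$ its sign is $\sgn H$.
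\end{proof}

\subsection{Upper bounds}
\begin{lem}\label{l:quasi}
Let $0<r\leq\infty$, and let $m(r)<\nu\leq m$ or $\nu=m$. There are $\xi_0\in T^*\cF$ with $|\xi_0|<r$ and sections $u_k\in C^\infty(M,\cE^-\otimes\cL^k)$ with $\|u_k\|=1$ such that
\[
\|(k^{-1}D_k^2-2\nu)u_k\|+\|(L-|\xi_0|^2)u_k\|=O(k^{-1/2}).
\]
\end{lem}

\begin{proof}
Start at a point of the zero section where $\mu(B_\xi)=m$. If $\nu=m$, let $\xi_0$ be this point. Otherwise join it, within $\{|\xi|<r\}$, to a point where $\mu(B_\xi)<\nu$, and let $\xi_0$ be the first point of the path where $\mu(B_\xi)=\nu$. In both cases $\mu(B_{\xi_0})=\nu$ and $B_{\xi_0}^n>0$.

Center the chart at the base point of $\xi_0$. Arrange that $\theta(0)=0$, that $e_{\alpha\beta}(0)=\delta_{\alpha\beta}$, and that $B_{\xi_0}$ has the normal form of Section~\ref{s:local} in the frame $f_\alpha$. After replacing $s_j$ by $s_j-\sum_\alpha y_\alpha A_{\alpha j}(s,0)$, we also have $A_{\alpha j}(s,0)=0$. Then
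\[
\theta(f_\alpha)-\sum_j\xi_{0,j}A_{\alpha j}=\vartheta_\alpha(y)+O(|s|^2+|y|^2)
\]
with $\vartheta_\alpha$ linear. At the origin, $\cR(f_\alpha,f_\beta)=-\sum_j(\partial_{y_\alpha}A_{\beta j}-\partial_{y_\beta}A_{\alpha j})\partial_{s_j}$. Therefore $d(\sum_\alpha\vartheta_\alpha dy_\alpha)=B_{\xi_0}$.

Conjugate by $e^{ik\xi_0\cdot s}$ and put $S=\sqrt k\,s$, $Y=\sqrt k\,y$. By \eqref{e:P}, the operators $k^{-1/2}D_k$ and $L$ become
\[
\widehat D=i\sum_\alpha c_\alpha\widehat P_\alpha\quad\text{and}\quad|\xi_0|^2,\qquad\text{where }\widehat P_\alpha=-i\partial_{Y_\alpha}-\vartheta_\alpha(Y),
\]
up to errors. Each error is $k^{-1/2}$ times a differential operator whose coefficients, and all their derivatives, are polynomially bounded in $(S,Y)$ uniformly in $k$. Since $[\widehat P_\alpha,\widehat P_\beta]=i(B_{\xi_0})_{\alpha\beta}$, we have
\[
\widehat D^2=\sum_\alpha\widehat P_\alpha^2-\sum_j\mu_j\omega_j .
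\]
The Landau Hamiltonian $\sum_\alpha\widehat P_\alpha^2$ has an eigenfunction $u_0(Y)$ with eigenvalue $\sum_j\mu_j$. It is $\exp(-\frac14\sum_j\mu_j(Y_{2j-1}^2+Y_{2j}^2))$ times the gauge factor $e^{i\phi(Y)}$, for a suitable real quadratic form $\phi$. Choose a vector $e\neq0$ with $\omega_ne=-e$ and $\omega_je=e$ for $j<n$. Then $e\in\cE^-$ and $\widehat D^2(u_0e)=2\nu u_0e$. It remains to normalize the section
\[
\chi(s,y)\,e^{ik\xi_0\cdot s}e^{-k|s|^2}u_0(\sqrt k\,y)\,e,
\]
where $\chi\in C_c^\infty(U)$ equals $1$ near the origin.
\end{proof}

The case $r=\infty$ of this lemma proves Theorem~\ref{t:full}(1), and the proof of Theorem~\ref{t:full} is complete. For finite $r$ we must move $u_k$ into $\Ran\Pi_{k,r}$, although $D_k$ does not commute with $L$.

\begin{lem}\label{l:comm}
For $\varphi\in C_c^\infty(-1,\infty)$, the operator $\varphi(L)$ preserves $\Dom D_k$, and $\|[D_k,\varphi(L)]\|\leq C$.
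\end{lem}

\begin{proof}
The operator $L$ commutes with $c_\alpha$ and $\theta(f_\alpha)$. So, by \eqref{e:P}, $k^2[D_k,L]$ is locally a differential operator in $s$ of order at most two, independent of $k$. Integration by parts gives, for smooth $u$ and $w$,
\[
|([D_k,L]u,w)|\leq C\|(1+L)^{1/2}u\|\,\|(1+L)^{1/2}w\| .
\]
For $\varepsilon>0$ the operator $1+L+\varepsilon D_k^2$ is elliptic. Its inverse $Z_\varepsilon$ preserves smooth sections, and $\|(1+L)^{1/2}Z_\varepsilon\|\leq1$. From $[D_k,Z_\varepsilon]=-Z_\varepsilon[D_k,L]Z_\varepsilon$ we obtain
\[
|(Z_\varepsilon u,D_kw)-(Z_\varepsilon D_ku,w)|\leq C\|u\|\,\|w\| .
\]
For smooth $w$ we have $Z_\varepsilon(1+L)w=w-\varepsilon Z_\varepsilon D_k^2w\to w$ as $\varepsilon\to0$. Since $L$ is essentially self-adjoint, $Z_\varepsilon$ converges strongly to $Z=(1+L)^{-1}$. So the last estimate holds for $Z$ as well.

As $D_k$ is essentially self-adjoint, it follows that $Z$ preserves $\Dom D_k$ and $\|[D_k,Z]\|\leq C$. Duhamel's formula then gives $\|[D_k,e^{itZ}]\|\leq C|t|$. Finally, $\varphi(L)=\psi(Z)$ for some $\psi\in C_c^\infty(\RR)$, and the lemma follows by Fourier inversion.
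\end{proof}

Let $r<\infty$, and let $\nu,\xi_0,u_k$ be as in Lemma~\ref{l:quasi}. Choose $\varphi\in C_c^\infty(-1,r^2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ near $|\xi_0|^2$. Then $v_k=\varphi(L)u_k$ lies in $\Dom D_k^-\cap\Ran\Pi_{k,r}$, and $\|v_k-u_k\|\to0$. By Lemma~\ref{l:comm},
\[
\|D_kv_k\|\leq\|D_ku_k\|+C=\sqrt{2\nu k}+O(1).
\]
Hence $\limsup\gamma_k(r)/k\leq2\nu$. Taking the infimum over $\nu$ completes the proof of Theorem~\ref{t:window}.

To prove Corollary~\ref{c:ker}, choose $r_1\in(r,r_*)$ and $\varphi\in C_c^\infty(-1,r_1^2)$ equal to $1$ on $[0,r^2]$. For $u\in\Ker D_k^-$,
\[
\gamma_k(r_1)\|\Pi_{k,r}u\|^2\leq\gamma_k(r_1)\|\varphi(L)u\|^2\leq\|[D_k,\varphi(L)]u\|^2\leq C\|u\|^2 ,
\]
and $\gamma_k(r_1)\geq km(r_1)$ for large $k$.

\subsection{Proof of Theorem~\ref{t:class}}
(1) Let $v\in Q_x$ be a unit vector with $B(v,Jv)=m$. Then $i_vB=m\,g(Jv,\cdot)$, so
\[
|i_vB_\xi|^2=m^2+2m\langle\xi,\cR(v,Jv)\rangle+O(|\xi|^2).
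\]
If $\cR(v,Jv)\neq0$, this gives $m(\infty)<m$, and \eqref{e:V} fails by Theorem~\ref{t:full}(1).

A pair $(x,v)$ as above can be chosen using only $B$ and the transverse metric. The condition $\cR_x(v,Jv)\neq0$ on $g$ is open. It is also dense. Indeed, any complement of $T\cF$ is its orthogonal bundle for a bundle-like metric with the same transverse and leafwise parts. If we add $\varepsilon a_\alpha\partial_{s_1}$ to $f_\alpha$, where $a_\alpha\in C_c^\infty(U)$ vanishes at $x$, then $\cR_x(f_\alpha,f_\beta)$ changes by $-\varepsilon(f_\alpha a_\beta-f_\beta a_\alpha)\partial_{s_1}$. The skew-symmetric matrix $(f_\alpha a_\beta-f_\beta a_\alpha)(x)$ is arbitrary.

(2) For a unit vector $v$ we have $|i_vB_\xi|\geq B_\xi(v,Jv)=B(v,Jv)\geq m$. Thus $m(\infty)=m$, and Theorem~\ref{t:full}(2) settles the case of constant rank. This includes $q=2$, where $\cR^{1,1}=0$ means $\cR=0$.

Let $q=4$ and $I=I(B)$. In a basis in which $B$ has normal form, $\langle\xi,\cR\rangle$ is a linear combination of $f^1\wedge f^3-f^2\wedge f^4$ and $f^1\wedge f^4+f^2\wedge f^3$. Both forms are orthogonal to $I$. On $\cE^-$ we have $c_1c_2c_3c_4=1$, whence $c_1c_3-c_2c_4=c_1c_4+c_2c_3=0$. So $a_I(\xi)=a_I(0)\geq2m$ for all $\xi$, and Theorem~\ref{t:Melin}(1) applies.

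(3) If $q=2$ and $\cR_x\neq0$, then $B_\xi=0$ for some $\xi\in T_x^*\cF$. So $m(\infty)=0$, and \eqref{e:V} fails. The converse is contained in (2).

\section{Proof of the Melin type inequality}\label{s:Melin}
Put $h=1/k$. We may assume that $k$ is large, since the assertions for bounded $k$ follow by enlarging $C$. In this section repeated Greek indices are summed.

\subsection{Leafwise pseudodifferential operators}
Let $\Psi^j$ be the class of Weyl operators $a^w(s,y,-ih\partial_s)$ on $\RR^{p+q}$, where $a(s,y,\xi;h)$ is a matrix symbol of order $j$, uniformly in $(s,y)$ and $h\in(0,1]$. The variable $y$ is a parameter. Put $\Lambda=(1-h^2\sum_j\partial_{s_j}^2)^{1/2}$. We use three standard facts.
\begin{itemize}
\item If $a$ and $b$ have orders $j$ and $l$, then $a^wb^w-(ab)^w\in h\Psi^{j+l-1}$.
\item Operators in $\Psi^0$ are bounded on $L^2$, uniformly in $h$.
\item (The sharp G\aa rding inequality for systems.) If $a$ has order $j$ and takes non-negative Hermitian values, then
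\[
(a^wu,u)\geq-Ch\|\Lambda^{(j-1)/2}u\|^2.
\]
\end{itemize}
They follow from \cite[Theorems 18.5.4, 18.6.3, 18.6.14]{Hor}, applied to the metrics $|ds|^2+|d\eta|^2/(k^2+|\eta|^2)$, $\eta=k\xi$.

Fix a chart $U$ as in Section~\ref{s:local} and a compact set $K\subset U$. Choose $\chi,\tilde\chi\in C_c^\infty(U)$ with values in $[0,1]$, such that $\chi=1$ near $K$ and $\tilde\chi=1$ near $\supp\chi$. For a symbol $a$ of order $j$ over $U$, put $\Op(a)=\chi(\tilde\chi a)^w\chi$. This operator equals $(\chi^2a)^w$ modulo $h\Psi^{j-1}$, and it is formally self-adjoint if $a$ is Hermitian.

If $A\in\Psi^j$ has Schwartz kernel supported in $\supp\chi\times\supp\chi$, then
\begin{equation}\label{e:PA}
[P_\alpha,A]\in\Psi^j .
\end{equation}
To see this, use \eqref{e:P}. The term $k\theta(f_\alpha)$ commutes with $A$. The commutator with $e_{\alpha\beta}(y)\partial_{y_\beta}$ differentiates the symbol in $y$. The remaining part of $f_\alpha$ is $h^{-1}$ times a scalar operator in $\Psi^1$, and $G_\alpha$ has order zero.

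Write $[f_\alpha,f_\beta]=\ell^\delta_{\alpha\beta}f_\delta-\cR(f_\alpha,f_\beta)$, and let
\[
F_{\alpha\beta}=kB_{\alpha\beta}-i\cR(f_\alpha,f_\beta),
\]
where the vector field $\cR(f_\alpha,f_\beta)$ acts by differentiation. The semiclassical principal symbol of $hF_{\alpha\beta}$ is $(B_\xi)_{\alpha\beta}$. By \eqref{e:P} and \eqref{e:Lich}, up to matrix functions independent of $k$,
\begin{equation}\label{e:rel}
[P_\alpha,P_\beta]=iF_{\alpha\beta}-i\ell^\delta_{\alpha\beta}P_\delta,\qquad
D_k^2=P_\alpha P_\alpha-\frac i2c_\alpha c_\beta F_{\alpha\beta}.
\end{equation}

\subsection{The local estimate}
For a smooth section $u$ supported in $K$, put $N(u)=h\|D_ku\|^2+\|u\|^2$.

\begin{lem}\label{l:apriori}
We have $h\|\Lambda^{-1/2}P_\alpha u\|^2\leq CN(u)$ for each $\alpha$.
\end{lem}

\begin{proof}
Let $T=\chi\Lambda^{-1/2}\chi$ and $w=Tu$. The second identity in \eqref{e:rel} gives
\[
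\|P_\alpha w\|^2\leq\|D_kw\|^2+Ck\|\Lambda^{1/2}w\|^2 .
\]
We have $\|\Lambda^{1/2}w\|\leq C\|u\|$. The operators $[P_\alpha,T]$ and $[D_k,T]$ are uniformly bounded, by \eqref{e:PA} and because the $c_\alpha$ are constant. Hence $h\|TP_\alpha u\|^2\leq CN(u)$. Finally,
\[
\Lambda^{-1/2}P_\alpha u=TP_\alpha u+[\Lambda^{-1/2},\chi]P_\alpha u .
\]
The last term has norm at most $Ch\|\Lambda^{-1/2}P_\alpha u\|$, and it can be absorbed in the left-hand side.
\end{proof}

\begin{lem}\label{l:local}
Let $I$ be as in Theorem~\ref{t:Melin}. For smooth sections $u$ of $\cE^-\otimes\cL^k$ supported in $K$,
\[
(1+Ch)\|D_ku\|^2\geq k(\Op(a_I)u,u)-C\|u\|^2 .
\]
\end{lem}

\begin{proof}
Write $A\sim A'$ if $|((A-A')u,u)|\leq CN(u)$ for all such $u$. Then $A\sim0$ for $A\in\Psi^0$. By Lemma~\ref{l:apriori}, $AP_\alpha\sim0$ for $A\in h\Psi^{-1}$.

The scalar operators $\sI_{\alpha\beta}=\Op(I_{\alpha\beta})$ are self-adjoint, and $\sI_{\beta\alpha}=-\sI_{\alpha\beta}$. By \eqref{e:rel},
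\begin{equation}\label{e:PIP}
iP_\alpha\sI_{\alpha\beta}P_\beta=\frac i2\sI_{\alpha\beta}[P_\alpha,P_\beta]+i[P_\alpha,\sI_{\alpha\beta}]P_\beta
\sim-\frac12\sI_{\alpha\beta}F_{\alpha\beta}+2d_\delta P_\delta,
\end{equation}
where
\[
d_\delta=\frac i2[P_\alpha,\sI_{\alpha\delta}]+\frac14\Op(I_{\alpha\beta}\ell^\delta_{\alpha\beta}).
\]
Each $d_\delta$ is self-adjoint and belongs to $\Psi^0$, by \eqref{e:PA}.

The term $2d_\delta P_\delta$ is not negligible, and we remove it by completing the square. Put $\widetilde P_\alpha=P_\alpha-d_\alpha$. Using \eqref{e:PA} again, we get
\begin{align*}
\widetilde P_\alpha\widetilde P_\alpha&\sim P_\alpha P_\alpha-2d_\alpha P_\alpha,\\
i\widetilde P_\alpha\sI_{\alpha\beta}\widetilde P_\beta&\sim iP_\alpha\sI_{\alpha\beta}P_\beta-i[d_\alpha,\sI_{\alpha\beta}]P_\beta\sim iP_\alpha\sI_{\alpha\beta}P_\beta .
\end{align*}
In the last step, $[d_\alpha,\sI_{\alpha\beta}]\in h\Psi^{-1}$ because $\sI_{\alpha\beta}$ is scalar. Adding these relations and using \eqref{e:PIP} and \eqref{e:rel}, we find
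\[
\widetilde P_\alpha(\delta_{\alpha\beta}+i\sI_{\alpha\beta})\widetilde P_\beta\sim P_\alpha P_\alpha-\frac12\sI_{\alpha\beta}F_{\alpha\beta}\sim D_k^2-k\Op(a_I).
\]
The Hermitian matrix $1+i\chi^2I$ is non-negative, since $\|I\|\leq1$. Apply the sharp G\aa rding inequality to the vector $(\widetilde P_\beta u)_\beta$. It shows that the quadratic form of the left-hand side is at least $-Ch\sum_\beta\|\Lambda^{-1/2}\widetilde P_\beta u\|^2$. By Lemma~\ref{l:apriori}, this is at least $-CN(u)$.
\end{proof}

\subsection{End of the proof}
Take finitely many charts and real smooth functions $\chi_j$, compactly supported in them, with $\sum_j\chi_j^2=1$. Since $\sum_j\chi_jd\chi_j=0$, we have
\[
\sum_j\|D_k(\chi_ju)\|^2\leq\|D_ku\|^2+C\|u\|^2 .
\]
So Lemma~\ref{l:local} yields, for $u\in C^\infty(M,\cE^-\otimes\cL^k)$,
\begin{equation}\label{e:global}
(1+Ch)\|D_ku\|^2\geq k\sum_j(\Op(a_I)\chi_ju,\chi_ju)-C\|u\|^2,
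\end{equation}
each term being computed in its own chart. The factor $1+Ch$ is harmless, because $(1+Ch)^{-1}\lambda k\geq\lambda k-C\lambda$.

Part (1) follows from \eqref{e:global} and the sharp G\aa rding inequality for the first order symbol $a_I-\lambda$. In part (3), $a_I$ is affine in $\xi$. On sections supported in $K$, the quadratic form of $k\Op(a_I)$ is then that of $ka_I(0)$ plus a first order differential operator in $s$ independent of $k$. This gives the assertion.

For part (2), choose $r_0\in(r,r_1)$ and a scalar symbol $b\geq0$ of order one, vanishing for $|\xi|\leq r_0$, such that $a_I+b\geq\lambda$ everywhere. By \eqref{e:global} and the sharp G\aa rding inequality,
\[
(1+Ch)\|D_ku\|^2\geq(\lambda k-C)\|u\|^2-k\sum_j(\Op(b)\chi_ju,\chi_ju).
\]
If $u\in\Dom D_k^-\cap\Ran\Pi_{k,r}$, then $\nabla^\cF u\in L^2$. By Friedrichs' lemma \cite{Fr}, the mollifications of $u$ converge to $u$ in the graph norms of both $D_k$ and $\nabla^\cF$. So the inequality extends to such $u$, and it remains to prove that
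\begin{equation}\label{e:cut}
\|\Op(b)\chi_ju\|\leq Ch\|u\|,\qquad u\in\Ran\Pi_{k,r}.
\end{equation}

Choose $\rho\in(r^2,r_0^2)$, and let $\mathcal C\subset\CC$ be the circle with diameter $[-1,\rho]$. The symbol $b_z=b/(|\xi|^2-z)$ has order $-1$ and is holomorphic in $z$ near the closed disc bounded by $\mathcal C$. By the composition formula,
\[
\Op(b_z)\chi_j(L-z)=\Op(b)\chi_j+O(h)
\]
in operator norm, uniformly for $z\in\mathcal C$. Let $u_z=(L-z)^{-1}u$, where $L-z$ is inverted on $\Ran\Pi_{k,r}$. Then $\|u_z\|\leq C\|u\|$, and
\[
\Op(b_z)\chi_ju=\Op(b)\chi_ju_z+O(h)\|u\| .
\]
Integrate over $\mathcal C$. The left-hand side gives zero, while $\oint_{\mathcal C}u_z\,dz=-2\pi iu$. This proves \eqref{e:cut} and Theorem~\ref{t:Melin}.

\section{An example without a spectral gap}\label{s:ex}
In this section we prove Theorem~\ref{t:counter}. It suffices to treat $q=6$. For larger $q$, multiply the example by copies of $\CC P^1$ with the bundle $\cO(1)$, and tensor the test sections with non-zero holomorphic sections of $\cO(k)$.

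\subsection{The construction}
Let $E=\CC/\ZZ[i]$. Choose a compact Riemann surface $\Sigma$ and a holomorphic map $\phi:\Sigma\to E$ which has the form $\phi=z^4$ in a local coordinate near some point. For instance, take the curve defined by the fourth root of a meromorphic function on $E$ with a simple zero at $0$. Define $\Phi:\Sigma\times\Sigma\to E$ by $\Phi(z_1,z_2)=\phi(z_1)+\phi(z_2)$.

Let $X'=\Sigma\times\Sigma\times E$, with the standard coordinate $w$ on the last factor. Let $X$ be the same smooth manifold with the conjugate complex structure on that factor. On $X$ take an exterior product $\cL_0$ of positive line bundles on the three factors, the last one with constant curvature. Give $X$ the K\"ahler metric with K\"ahler form $iR^{\cL_0}$. It is a product metric, so it is K\"ahler on $X'$ too.

The closed form $\operatorname{Im}(d\Phi\wedge d\bar w)$ is the pull-back of an integral form on $E\times E$. Hence there is a Hermitian line bundle $\cN$ with a connection such that
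\[
iR^\cN=-2\pi\operatorname{Im}(d\Phi\wedge d\bar w).
\]
This form has type $(2,0)+(0,2)$ on $X$ and type $(1,1)$ on $X'$. Let $M\to X$ be the unit circle bundle of $\cN$, with the metric defined by the connection and fibers of length $2\pi$. Let $\cL$ and $\cE$ be the pull-backs of $\cL_0$ and $\Lambda^{0,*}X$. Then $\tau=0$ and $B=g(J\cdot,\cdot)$. Each form $\langle\xi,\cR\rangle$ is a multiple of $iR^\cN$, so $\cR^{1,1}=0$.

Fourier expansion along the fibers splits $D_k$ into the ${\rm Spin}^c$ Dirac operators of $X$ twisted by $\cG=\cL_0^k\otimes\cN^t$, $t\in\ZZ$. The two complex structures on the flat torus $E$ define the same flat Clifford module, with opposite gradings. So $\Lambda^{0,*}X$ and $\Lambda^{0,*}X'$ are isomorphic as Clifford modules with connection, and odd forms on $X$ correspond to even forms on $X'$. On $X'$ the bundle $\cG$ is holomorphic, and the Dirac operator is $\sqrt2(\db+\db^*)$.

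Fix $k$ and suppose that $\gamma=\gamma_k(\infty)>0$. Then, for every $t$, the Laplacian $\Box=\db\db^*+\db^*\db$ satisfies $2\Box\geq\gamma$ on $\Omega^{0,2}(X',\cG)$. Each $v$ in this space can be written as $\db v_1+v_2$, with $v_1=\db^*\Box^{-1}v$ and $v_2=\db^*\db\Box^{-1}v$. Here $\gamma\|v_1\|^2\leq2\|v\|^2$. Also $\gamma\|v_2\|^2\leq2\|\db v\|^2$, since $\db^*v_2=0$ and $\db v_2=\db v$. By Stokes' theorem, for all $u\in\Omega^{3,1}(X',\cG^*)$,
\begin{equation}\label{e:dual}
\sqrt\gamma\,\Big|\int u\wedge v\Big|\leq C\big(\|\db u\|\,\|v\|+\|u\|\,\|\db v\|\big),
\end{equation}
with an absolute constant $C$. We will contradict this inequality by forms concentrated near an almost singular fiber of $\Phi$.

\subsection{The test forms}
We work in a fixed polydisc $|z_1|,|z_2|,|w|<\delta$ on which $\Phi=z_1^4+z_2^4$. For small $\rho>0$ put
\[
\zeta=z_1^4+z_2^4-\rho^4,\qquad T=\pi t .
\]
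We first let $T\to+\infty$ and then $\rho\to0$. Constants $C$ are independent of $T$ and $\rho$, whereas the symbols $O(\cdot)$ may depend on $\rho$.

Trivialize $\cL_0$ holomorphically on a neighborhood of the closed polydisc. Trivialize $\cN^t$ unitarily so that its connection form is $T(\zeta\,d\bar w-\bar\zeta\,dw)$. This is possible because that form has the correct curvature. The Dolbeault operators of $\cG$ and $\cG^*$ become
\[
\db_\pm=\db\pm T\zeta\,d\bar w\wedge .
\]
All norms are comparable with the Euclidean ones, uniformly in $T$ and $\rho$.

Fix a real non-zero function $\chi(w)\in C_c^\infty(\{|w|<\delta\})$, and a function $\kappa$ compactly supported in the unit disc and equal to $1$ near $0$. For $b\in\{1,\rho^3\}$ put $\kappa_b=\kappa(\sqrt{T/b}\,\zeta)$ and
\[
\alpha_b^\pm=\chi\kappa_b\,d\bar w+\Big(\pm\frac{\chi}{T\zeta}-\frac{\partial_{\bar w}\chi}{(T\zeta)^2}\Big)\db\kappa_b .
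\]
These forms are smooth and supported in $|\zeta|\leq\sqrt{b/T}$. A direct computation gives
\[
\db_\pm\alpha_b^\pm=-\frac{\partial_{\bar w}^2\chi}{(T\zeta)^2}\,d\bar w\wedge\db\kappa_b .
\]
On the support of $\db\kappa_b$ we have $|T\zeta|\geq C^{-1}\sqrt{Tb}$ and $|\db\kappa_b|\leq C\sqrt{T/b}\,|d\zeta|$. Therefore, pointwise,
\begin{gather}
|\alpha_b^\pm|\leq C(1+|d\zeta|/b)+O(T^{-1/2}),\qquad\db_\pm\alpha_b^\pm=O(T^{-1/2}),\label{e:size}\\
\alpha_1^-\wedge\alpha_b^+=\frac{\chi^2}{T\zeta}\,d\bar w\wedge\db(\kappa_1\kappa_b)+O(T^{-1/2}).\label{e:wedge}
\end{gather}

Fix $\eta(z_1,z_2)\in C_c^\infty(\{|z_1|,|z_2|<\delta\})$ equal to $1$ near the origin, and put
\[
u=\eta\,\alpha_1^-\wedge dz_1\wedge dz_2\wedge dw .
\]
Since $d\zeta\neq0$ on $\{\zeta=0\}$, the support of $u$ has volume $O(1/T)$. On $\supp d\eta$, the norm $|d\zeta|$ has a positive lower bound independent of $\rho$. So the part of $\supp u$ lying over $\supp d\eta$ has volume at most $C/T$. By \eqref{e:size},
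\begin{equation}\label{e:u}
\|u\|^2=O(1/T),\qquad\limsup_{T\to\infty}T\|\db_-u\|^2\leq C .
\end{equation}

Next consider the set
\[
\Omega=\big\{(z_1,z_2):\ z_1=(\rho^4+\zeta-z_2^4)^{1/4},\ |\zeta|<\rho^4/4,\ |z_2|<\rho/2\big\},
\]
where we take the principal branch of the root. On $\Omega$ the functions $(\zeta,z_2)$ are coordinates, $|z_1|$ is comparable with $\rho$, $|d\zeta|\leq C\rho^3$, and
\[
dz_1\wedge dz_2=(4z_1^3)^{-1}d\zeta\wedge dz_2 .
\]
Fix a non-zero function $\psi\geq0$ in $C_c^\infty(\{|z|<1/2\})$. Put
\[
v=\psi(z_2/\rho)\,\alpha^+_{\rho^3}\wedge d\bar z_2
\]
over $\Omega$, and $v=0$ elsewhere. This form is smooth for large $T$. Its support has volume at most $C\rho^{-6}\cdot(\rho^3/T)\cdot\rho^2=C/(\rho T)$. Since $\db\psi(z_2/\rho)\wedge d\bar z_2=0$, \eqref{e:size} gives
\begin{equation}\label{e:v}
\limsup_{T\to\infty}T\|v\|^2\leq C/\rho,\qquad\|\db_+v\|^2=O(T^{-2}).
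\end{equation}

For small $\rho$ we have $\eta=1$ on $\Omega$. We compute $\int u\wedge v$ from \eqref{e:wedge}, whose remainder contributes $O(T^{-3/2})$. The function $z_1^{-3}$ is holomorphic in $\zeta$, and $\kappa_1\kappa_{\rho^3}=1$ at $\zeta=0$. So the Cauchy--Pompeiu formula evaluates the integral in $\zeta$, and we obtain
\[
\lim_{T\to\infty}T\Big|\int u\wedge v\Big|=c_0\Big|\int\psi(z_2/\rho)(\rho^4-z_2^4)^{-3/4}\,dA(z_2)\Big|=\frac{c_1}{\rho}.
\]
Here $dA$ is Lebesgue measure, and $c_0,c_1$ do not depend on $\rho$. They are positive, because $\int\chi^2dA>0$ and $\operatorname{Re}(1-z^4)^{-3/4}>0$ for $|z|<1/2$.

Multiply \eqref{e:dual} by $T$ and let $T\to\infty$. By \eqref{e:u} and \eqref{e:v}, we get $\sqrt\gamma\,c_1\rho^{-1}\leq C\rho^{-1/2}$, that is, $\gamma\leq C\rho$. As $\rho$ is arbitrarily small, this contradicts $\gamma>0$. Theorem~\ref{t:counter} is proved.

\medskip
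At each point of the six-dimensional example, $iR^\cN$ is either zero or unitarily equivalent to a multiple of $\operatorname{Re}(dz_1\wedge dz_2)$ on $\CC^3$. Both types occur for circle bundles with constant curvature over a flat torus, where \eqref{e:V} holds by Theorem~\ref{t:class}(2). So no condition imposed separately on each family $\{B_\xi:\xi\in T_x^*\cF\}$, $x\in M$, can characterize \eqref{e:V} in codimension six.

\end{document}
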